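\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,tikz,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The complete explosion diagram for the stochastic heat equation with power-law reaction term and power-law multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all exponents for which nonnegative solutions of $\partial_tu=\partial_x^2u+u^\beta+u^\gamma\dot W$ can explode, where $\dot W$ is space-time white noise and the domain is $[-\pi,\pi]$ with periodic boundary conditions. Explosion has positive probability if and only if $\gamma>\frac32$, or $\beta>1$ and $\gamma\le\frac{\beta+3}{4}$. Salins and Zhang proved explosion below the line $\gamma=\frac{\beta+3}{4}$ and conjectured that there is none in the remaining region, the line included. We prove their conjecture above the line and disprove it on the line. On the line the equation is scale invariant, and for the reaction term $Au^\beta$, $1<\beta<3$, the transition takes place at a critical constant strictly between $0$ and $1$.
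\end{abstract}

\section{Introduction}

The subject of this paper is finite time explosion for the equation
\begin{align}\label{eq:SPDE}
\begin{cases}
\frac{\partial u}{\partial t}(t,x)=\frac{\partial^2u}{\partial x^2}(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x), & x\in D,\ t>0,\\
u(0,x)=u_0(x)\ge0, & x\in D,
\end{cases}
\end{align}
on $D=[-\pi,\pi]$ with periodic boundary conditions, driven by a space-time white noise $\dot W$. The model coefficients are
\begin{align}\label{eq:powers}
b(u)=\begin{cases}u\wedge u^\beta,&0\le\beta<1,\\ u^\beta,&\beta\ge1,\end{cases}
\qquad
\sigma(u)=\begin{cases}u\wedge u^\gamma,&0\le\gamma<1,\\ u^\gamma,&\gamma\ge1.\end{cases}
\end{align}
We decide for every pair $(\beta,\gamma)$ whether explosion can occur. The answer is shown in Figure~\ref{fig}. Cases (IV) and (V) below are new.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.4,yscale=2.6]
\fill[gray!25] (0,1.5) rectangle (4,2);
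\fill[gray!25] (1,0)--(4,0)--(4,1.5)--(3,1.5)--(1,1)--cycle;
\draw[->] (0,0)--(4.2,0) node[right]{$\beta$};
\draw[->] (0,0)--(0,2.1) node[above]{$\gamma$};
\draw (0,1.5)--(4,1.5);
\draw (1,0)--(1,1);
\draw[dashed] (1,1)--(2,1.5);
\draw[line width=1.8pt] (1,1)--(3,1.5);
\foreach \x in {1,2,3} \node[below] at (\x,0) {$\x$};
\node[left] at (0,1) {$1$};
\node[left] at (0,1.5) {$\frac32$};
\node at (2,1.75) {(I)};
\node at (2.7,0.55) {(II)};
\node at (0.5,0.8) {(III)};
\node at (2.05,1.39) {\small(IV)};
\draw[->] (2.35,1.08) node[below]{(V)}--(2.22,1.28);
\end{tikzpicture}
\caption{Explosion has positive probability in the shaded regions and on the thick segment.}
\label{fig}
\end{figure}

\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item For $\gamma>\frac32$ explosion is possible, by Mueller's theorem \cite{Mueller2000} and comparison.
\item For $\beta>1$, $\gamma\le\frac32$ and $\gamma<\frac{\beta+3}{4}$, and at the point $(3,\frac32)$, explosion is possible. For $\gamma>0$ this is the theorem of Salins and Zhang \cite{SZ}.
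\item For $\gamma\le\frac32$ there is no explosion if $\beta\le1$ \cite{Mueller1991,Salins2025} or if $\gamma>\frac{\beta+1}{2}$ \cite{Salins2026}.
\item For $1<\beta<3$ and $\frac{\beta+3}{4}<\gamma\le\frac{\beta+1}{2}\wedge\frac32$ there is no explosion. This is proved in Section~\ref{S:global}.
\item For $1<\beta<3$ and $\gamma=\frac{\beta+3}{4}$ explosion is possible. This is proved in Section~\ref{S:explosion}.
\end{enumerate}
Cases (IV) and (V) together form the region left open in \cite{SZ}, where solutions were conjectured to be global. The conjecture is therefore true except on the lower boundary of the region, and false at every point of that boundary. Our proofs also cover (II) and (III). Only (I) is taken from the literature.

Without a reaction term, the exponent $\frac32$ was identified by Mueller and Sowers \cite{Mueller1991,Mueller2000,MS}, and Salins \cite{Salins2025} showed that $\gamma=\frac32$ is not explosive. When $\sigma$ is bounded away from zero and infinity, explosion is governed by the Osgood condition on $b$ \cite{BG,FN}. Dalang, Khoshnevisan and Zhang \cite{DKZ} obtained global solutions for $b(u)=O(u\log u)$ and $\sigma(u)=o(u(\log u)^{1/4})$. Joseph and Ovhal \cite{JO} extended the Osgood criterion, under some regularity assumptions, to noise that is weak in the sense that $\sigma(u)/u\le C(b(u)/u)^{1/4-\eta}$ for some $\eta>0$. For powers this corresponds to the strict inequality $\gamma<\frac{\beta+3}{4}$ of \cite{SZ}.

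In the opposite direction, Salins \cite{Salins2026} discovered that strong white noise can prevent an explosion that the reaction term would otherwise cause. His proof applies It\^o's formula to the logarithm of the total mass and needs $\sigma^2(u)$ to dominate $ub(u)$. The same relation appears in the work of Chen and Zhang \cite{CZ} on equations driven by a single Brownian motion. Theorem~\ref{thm:global} below shows that for white noise the relevant comparison is between $b(u)$ and $\sigma^4(u)/u^3$.

Scaling explains the line. Put $a=2\gamma-2$. If $u$ solves the equation with coefficients $Au^\beta$ and $u^\gamma$, then $L^{-1}u(L^{-2a}t,L^{-a}x)$ solves it on a larger circle with $A$ replaced by $AL^{\beta-1-2a}$. Thus a peak of height $L$ has natural width $L^{-a}$, and the reaction term is scale invariant exactly when $\beta=1+2a=4\gamma-3$. On this line the outcome depends on the constant $A$, so (V) cannot be decided by comparing exponents.

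For (IV) we replace the total mass by a sum, over dyadic heights $L$, of concave functions of the averages of $u$ over distances of order $L^{-a}$. The It\^o correction of this sum is negative and absorbs the reaction term at every height. The mechanism is a nonlinear and multiscale relative of two known ones: the decay of the linear equation under strong noise \cite{KKMS}, and the fractional moment method for directed polymers \cite{Lacoin}. As in \cite{Mueller1991,Salins2025,Salins2026}, we first obtain an integral bound and then pass to the supremum norm.

For (V) we follow \cite{SZ} in applying Khasminskii's method \cite{Khas} to a negative power of the mass. That process is not a supermartingale when the mass sits in a narrow peak. We multiply it by a bounded factor that depends on a negative Besov norm of $u$. The heat flow reduces this norm quickly when the peak is narrow, and this compensates for the loss. All constants are explicit, which is what allows us to reach $A=1$.

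Section~\ref{S:setup} states the assumptions and results. Section~\ref{S:ito} contains the It\^o formulas and the inequalities used in both proofs. Section~\ref{S:global} proves non-explosion and Section~\ref{S:explosion} proves explosion.

\section{Assumptions, definitions and results}\label{S:setup}

Functions on $D$ are identified with $2\pi$-periodic functions on $\R$. An integral without limits is over $D$, the symbol $*$ is convolution on the circle, and $|\cdot|_{L^p}$ is the norm of $L^p(D)$. The periodic heat kernel is
\[
G_s(x)=\sum_{j\in\mathbb Z}g_s(x+2\pi j),\qquad g_s(x)=(4\pi s)^{-1/2}e^{-x^2/(4s)}.
\]
Unnumbered constants $c,C>0$ may change between occurrences. The following two assumptions are in force throughout.

\begin{assumption}\label{A1}
The functions $b,\sigma:[0,\infty)\to[0,\infty)$ are locally Lipschitz, $b(0)=\sigma(0)=0$, and $\sigma(u)>0$ for $u>0$.
\end{assumption}

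\begin{assumption}\label{A2}
The initial condition $u_0$ is continuous, periodic, nonnegative and not identically zero.
\end{assumption}

Let $u_n$ be the mild solution of \eqref{eq:SPDE} with the globally Lipschitz coefficients $b(u^+\wedge n)$ and $\sigma(u^+\wedge n)$. For $n>|u_0|_{L^\infty}$ put
\[
\tau_n=\inf\{t>0:|u_n(t)|_{L^\infty}>n\},\qquad \tau_\infty=\sup_n\tau_n .
\]
Setting $u=u_n$ on $[0,\tau_n]$ defines the \emph{local mild solution}, a continuous strong Markov process with lifetime $\tau_\infty$. It is \emph{global} if $\Prob(\tau_\infty=\infty)=1$. By the comparison principle \cite{Kotelenez,Mueller1991b}, each $u_n$ is nonnegative and is nondecreasing in $b$ and in $u_0$. In particular, increasing $b$ or $u_0$ can only decrease $\tau_\infty$.

\begin{theorem}\label{thm:main}
Let $b$ and $\sigma$ be given by \eqref{eq:powers} with $\beta,\gamma\ge0$. For every initial condition $u_0$, we have $\Prob(\tau_\infty<\infty)>0$ if and only if
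\[
\gamma>\frac32,\qquad\text{or}\qquad \beta>1\ \text{ and }\ \gamma\le\frac{\beta+3}{4}.
\]
\end{theorem}

This follows from two results that involve only the behavior of the coefficients at infinity.

\begin{theorem}\label{thm:global}
Let $1<\gamma\le\frac32$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\beta<4\gamma-3$, and $b(u)\le Cu^\beta$ and $cu^\gamma\le\sigma(u)\le Cu^{3/2}$ for all large $u$, then the solution is global.
\item If $\gamma<\frac32$, there is $A_-(\gamma)>0$ such that the solution is global whenever $b(u)\le A_-(\gamma)u^{4\gamma-3}$ and $u^\gamma\le\sigma(u)\le Cu^\gamma$ for all large $u$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:explosion}
For $1<\gamma\le\frac32$ there is $A_+(\gamma)\in[0,1)$, with $\lim_{\gamma\uparrow3/2}A_+(\gamma)=A_+(\frac32)=0$, such that the following holds. Suppose that $A>A_+(\gamma)$, and that $b(u)\ge Au^{4\gamma-3}$ and $\sigma(u)\le u^\gamma$ for all large $u$. Then $\Prob(\tau_\infty\le T)>0$ for every $u_0$ and every $T>0$. Moreover, there are $C,\epsilon>0$, independent of $u_0$ and $T$, such that
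\begin{align}\label{eq:quant}
\Prob(\tau_\infty>T)\le C(1+T^{-1})\,|u_0|_{L^1}^{-\epsilon}.
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\beta,\gamma\le1$, the coefficients are globally Lipschitz and the solution is global. If $1<\gamma\le\frac32$ and $\beta<4\gamma-3$, Theorem~\ref{thm:global}(a) applies. This covers all the cases in which non-explosion is claimed.

If $\beta>1$ and $\gamma\le\gamma':=\frac{\beta+3}{4}\wedge\frac32$, apply Theorem~\ref{thm:explosion} with $\gamma'$ in place of $\gamma$ and with $A=1$.

Let $\gamma>\frac32$. Mueller \cite{Mueller2000} proved that the solution of $\partial_tu=\partial_x^2u+u^\gamma\dot W$ on an interval, with Dirichlet boundary conditions and nonzero nonnegative continuous initial data, explodes with positive probability. The periodic solution dominates the Dirichlet solution with the same data \cite[Theorem 2.1]{JO}. Monotonicity in $b$ and $u_0$ finishes the proof.
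\end{proof}

Monotonicity in $b$ and Theorems~\ref{thm:global}(b) and \ref{thm:explosion} also give a phase transition along the critical line, with $A_-\le A_c\le A_+$.

\begin{corollary}\label{cor}
Let $1<\gamma<\frac32$, $b(u)=Au^{4\gamma-3}$ and $\sigma(u)=u^\gamma$. There is $A_c(\gamma)\in(0,1)$ such that all solutions are global if $0\le A<A_c(\gamma)$, while some solution explodes with positive probability if $A>A_c(\gamma)$. Furthermore $A_c(\gamma)\to0$ as $\gamma\uparrow\frac32$.
\end{corollary}

We do not determine the value of $A_c(\gamma)$ or the behavior at $A=A_c(\gamma)$.

\section{\texorpdfstring{It\^o formulas for the $L^1$ norm and a smoothed $L^4$ norm}{Ito formulas for the L1 norm and a smoothed L4 norm}}\label{S:ito}

We work with $U=u+R$, where the constant $R\ge1$ is specified in each proof, and abbreviate $b(u(t,x))$ and $\sigma(u(t,x))$ to $b$ and $\sigma$. For smooth periodic $g$ and $t<\tau_\infty$, the weak form of the equation reads
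\begin{align}\label{eq:weak}
d\int Ug\,dx=\int(Ug''+bg)\,dx\,dt+\int\sigma g\,W(dx\,dt).
\end{align}
For $s_0>0$, to be fixed in Lemma~\ref{lem:ineq}, define
\begin{gather*}
I=\int U\,dx,\qquad Q=\int U^4dx,\qquad f(s)=\int(G_s*U)^4dx,\qquad N=\int_0^{s_0}f(s)\,ds,\\
\Psi=\int_0^{s_0}G_s*(G_s*U)^3\,ds,\qquad \Theta=\int_0^{s_0}G_s^2*(G_s*U)^2\,ds .
\end{gather*}
The quantity $N^{1/4}$ is the heat kernel form of the Besov norm $B^{-1/2}_{4,4}$. The function $f$ is nonincreasing and $f(0+)=Q$. Hence $f\le Q$ and $f(s_0)\le N/s_0$.

\begin{lemma}\label{lem:ito}
For $t<\tau_\infty$,
\begin{align}
dI&=\int b\,dx\,dt+\int\sigma\,W(dx\,dt),\label{eq:dI}\\
dN&=\Big(f(s_0)-Q+4\int\Psi b\,dx+6\int\Theta\sigma^2dx\Big)dt+4\int\Psi\sigma\,W(dx\,dt).\label{eq:dN}
\end{align}
\end{lemma}

\begin{proof}
Taking $g=1$ in \eqref{eq:weak} gives \eqref{eq:dI}. For $s>0$ take $g=G_s(x-\cdot)$, apply It\^o's formula to the fourth power of $v=G_s*U$, and integrate over $x$. Since $4\int v^3\partial_x^2v\,dx=f'(s)$, the result is
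\[
df(s)=\Big(f'(s)+4\int(G_s*v^3)b\,dx+6\int(G_s^2*v^2)\sigma^2dx\Big)dt+4\int(G_s*v^3)\sigma\,W(dx\,dt).
\]
Integrate over $s\in[\eta,s_0]$ and let $\eta\downarrow0$. The use of Fubini's theorem and the passage to the limit are justified because $U$ is bounded on $[0,\tau_n]$ and $\int_0^{s_0}|G_s|_{L^2}^2ds<\infty$.
\end{proof}

The numerical constants in the next lemma matter in Section~\ref{S:explosion}.

\begin{lemma}\label{lem:ineq}
There is an absolute constant $s_0>0$ such that for every positive continuous periodic $U$,
\begin{gather}
4|\Psi|_{L^{12}}\le\tfrac{13}{5}N^{2/3}Q^{1/12},\qquad 6|\Theta|_{L^6}\le3N^{1/3}Q^{1/6},\label{eq:PsiTheta}\\
N\le\tfrac18I^{8/3}Q^{1/3}.\label{eq:NIQ}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int_\R g_s^3\,dx=(4\sqrt3\pi s)^{-1}$ and $4\sqrt3\pi>21$, and $G_s-g_s\to0$ uniformly on $D$ as $s\downarrow0$. So $|G_s|_{L^3}\le(21s)^{-1/3}$ for $s\le s_0$ if $s_0$ is small. By Young's convolution inequality,
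\[
|\Psi|_{L^{12}}\le21^{-1/3}\int_0^{s_0}s^{-1/3}f^{3/4}ds,\qquad
|\Theta|_{L^6}\le21^{-2/3}\int_0^{s_0}s^{-2/3}f^{1/2}ds .
\]
Extend $f$ by zero beyond $s_0$. Let $s_1=N/(4Q)$ and $f_*(s)=Q\min\{1,(s/s_1)^{-4/3}\}$, so that $\int_0^\infty f_*\,ds=N$. For $\mu\in\{\frac12,\frac34\}$, concavity gives
\[
s^{-4(1-\mu)/3}(f^\mu-f_*^\mu)\le\mu(s^{4/3}f_*)^{\mu-1}(f-f_*).
\]
The coefficient of $f-f_*$ is constant for $s\ge s_1$. It is larger for $s<s_1$, where $f\le f_*$. Hence the right side has nonpositive integral, and
\[
\int_0^{s_0}s^{-4(1-\mu)/3}f^\mu ds\le\Big(\frac{3}{4\mu-1}+3\Big)Q^\mu s_1^{(4\mu-1)/3}.
\]
This proves \eqref{eq:PsiTheta} with the constants $18\cdot4^{-2/3}21^{-1/3}$ and $36\cdot4^{-1/3}21^{-2/3}$. Their cubes are $\frac{243}{14}<(\frac{13}{5})^3$ and $\frac{1296}{49}<27$.

To prove \eqref{eq:NIQ}, define for $y\in\R^3$
\[
\omega(y)=\int U(x)\prod_{i=1}^3U(x+y_i)\,dx,\qquad |y|_*^2=|y|^2-\tfrac14(y_1+y_2+y_3)^2\ge\tfrac14|y|^2 .
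\]
Then $0\le\omega\le Q$ and $\int_{D^3}\omega\,dy=I^4$. Expanding the fourth power and evaluating a Gaussian integral gives
\[
f(s)=\int_{D^3}\omega(y)\sum_{j\in\mathbb Z^3}\tfrac12(4\pi s)^{-3/2}e^{-|y+2\pi j|_*^2/(4s)}\,dy .
\]
For $y\in D^3$ we have $|y+2\pi j|_*\ge\frac\pi2|j|$. So the terms with $j\ne0$ contribute at most $o(1)s_0I^4$ to $N$ as $s_0\downarrow0$. This is $o(1)N$, because $f\ge(2\pi)^{-3}I^4$ by Jensen's inequality.

The integral over $s\in(0,\infty)$ of the kernel with $j=0$ is $(8\pi|y|_*)^{-1}$. The ellipsoid $\{|y|_*<r\}$ has volume $\frac{8\pi}{3}r^3$. Therefore, for every $r>0$,
\[
(1-o(1))N\le\frac{I^4}{8\pi r}+Q\int_{\R^3}\Big(\frac1{8\pi|y|_*}-\frac1{8\pi r}\Big)^+dy=\frac{I^4}{8\pi r}+\frac{Qr^2}{6}.
\]
For $r^3=3I^4/(8\pi Q)$ the right side equals $\frac18(9/\pi^2)^{1/3}I^{8/3}Q^{1/3}$. Since $9<\pi^2$, \eqref{eq:NIQ} holds for small $s_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:global}: the non-explosive case}\label{S:global}

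The main step is an a priori bound that needs no upper bound on $\sigma$.

\begin{proposition}\label{prop:apriori}
Let $0<a<1$ and $0<\kappa<\frac{1-a}{2}$. There is $A_0=A_0(a,\kappa)>0$ such that, if $\sigma^2(u)\ge u^{2+a}$ and $b(u)\le A_0u^{1+2a}$ for all large $u$, then for every $T>0$
\[
\E\int_0^{T\wedge\tau_\infty}\!\!\int(1+u)^{1+2a-\kappa}dx\,dt<\infty .
\]
\end{proposition}

\begin{proof}
Put $\nu=1/a>1$, $\Gamma=2\cdot4^\nu$ and $U=u+2\Gamma$. There is $C_0$ such that
\begin{align}\label{eq:C0}
\sigma^2\ge\tfrac12U^{2+a}-C_0,\qquad b\le A_0U^{1+2a}+C_0 .
\end{align}
All other constants in this proof depend only on $a$ and $\kappa$.

\emph{Step 1: local averages.} Let $\chi$ be the probability density on $\R$ proportional to $(1+x^2)^{-\nu}$. Let $M>0$ be a constant, chosen below. For $L\in\{1,2,4,\dots\}$ set $\ell_L=ML^{-a}$, $\chi_L(x)=\ell_L^{-1}\chi(x/\ell_L)$, and
\[
v_L(x)=\frac1L\int_\R\chi_L(x-y)U(y)\,dy,\qquad H_L(x)=\frac1L\int_\R\chi_L^2(x-y)U^{2+a}(y)\,dy .
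\]
The kernel satisfies $|\chi'|\le\nu\chi$, $\chi(x+y)\ge2^{-\nu}(1+x^2)^{-\nu}\chi(y)$ and $\chi(2^ax)\le\chi(x)\le4^\nu\chi(2^ax)$. These give, respectively,
\begin{gather}
|\partial_xv_L|\le\nu\ell_L^{-1}v_L,\label{eq:grad}\\
v_L(y+\ell_Lx)\ge2^{-\nu}(1+x^2)^{-\nu}v_L(y),\label{eq:peetre}\\
2^{1-a}v_{2L}\le v_L\le\Gamma v_{2L}.\label{eq:doubling}
\end{gather}
Since $2\nu a/(1+a)>1$, the function $\chi^{a/(1+a)}$ is integrable. H\"older's inequality yields
\[
(Lv_L)^{2+a}\le LH_L\Big(\int_\R\chi_L^{a/(1+a)}dx\Big)^{1+a}=C\ell_LLH_L .
\]
That is, with $c_1$ independent of $M$,
\begin{align}\label{eq:H}
H_L\ge c_1M^{-1}L^{1+2a}v_L^{2+a}.
\end{align}
By \eqref{eq:grad}, $L|\partial_xv_L|^2\le\nu^2M^{-2}L^{1+2a}v_L^2$. We now fix $M=8\nu^2/c_1$, so that
\begin{align}\label{eq:absorb}
L|\partial_xv_L|^2\le\tfrac18H_L\quad\text{wherever }v_L\ge1 .
\end{align}

\emph{Step 2: the Lyapunov functional.} Fix a concave nondecreasing function $\phi\in C^2([0,\infty))$ such that $\phi(v)=v$ on $[0,1]$, $\phi$ is constant on $[3\Gamma^3,\infty)$, and $\psi:=-\phi''$ is strictly positive on $(1,3\Gamma^3)$. Define
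\[
\Phi_L=L\int\phi(v_L)\,dx,\qquad \Phi=\sum_LL^{-\kappa}\Phi_L .
\]
Then $0\le\Phi\le CI$. On $[0,\tau_n]$ we have $\Phi_L=I$ for all $L\ge n+2\Gamma$, so It\^o's formula may be applied term by term.

Let $K_L$ be the periodization of $\chi_L$. By \eqref{eq:weak} and an integration by parts, the drift of $\Phi_L$ is
\[
\int\big(K_L*\phi'(v_L)\big)b\,dx+\int\psi(v_L)\Big(L|\partial_xv_L|^2-\frac1{2L}K_L^2*\sigma^2\Big)dx .
\]
The function $K_L^2$ dominates the periodization of $\chi_L^2$. So \eqref{eq:C0} gives $\frac1{2L}K_L^2*\sigma^2\ge\frac14H_L-CC_0L^{a-1}$. Using \eqref{eq:absorb} and summing over $L$, we bound the drift of $\Phi$ by
\begin{align}\label{eq:driftPhi}
CC_0+A_0\int U^{1+2a}\sum_LL^{-\kappa}K_L*\phi'(v_L)\,dx-\frac18\sum_LL^{-\kappa}\int\psi(v_L)H_L\,dx .
\end{align}

\emph{Step 3: the local height.} Let $L_*(y)$ be the largest $L$ with $v_L(y)\ge2\Gamma$. It exists because $v_1\ge2\Gamma$ and $v_L\to0$. By \eqref{eq:doubling}, $2\Gamma\le v_{L_*(y)}(y)<2\Gamma^2$.

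We first estimate the positive sum in \eqref{eq:driftPhi}. For $L\ge L_*(y)$ we use $\phi'\le1$. For $L<L_*(y)$ we use $\phi'(v)\le Cv^{-1/2}$, then \eqref{eq:peetre} with $\int_\R\chi^{1/2}dx<\infty$, and then \eqref{eq:doubling}, to obtain
\[
\big(K_L*\phi'(v_L)\big)(y)=\int_\R\chi(x)\phi'\big(v_L(y+\ell_Lx)\big)dx\le Cv_L(y)^{-1/2}\le C\Big(\frac{L}{L_*(y)}\Big)^{(1-a)/2}.
\]
Because $0<\kappa<\frac{1-a}2$, it follows that
\begin{align}\label{eq:gain}
\sum_LL^{-\kappa}\big(K_L*\phi'(v_L)\big)(y)\le C_1L_*(y)^{-\kappa}.
\end{align}

Next let $D_L=\{y\in D:L_*(y)=L\}$. If $y\in D_L$ and $|x-y|\le\ell_L$, then \eqref{eq:grad} and $e^\nu\le\Gamma$ show that $v_L(x)\in[2,2\Gamma^3]$, and hence $\psi(v_L(x))\ge c$. This gives two lower bounds. By Fubini's theorem and periodicity,
\[
\int\psi(v_L)H_L\,dx=\frac1L\int U^{2+a}(y)\int_\R\chi_L^2(x-y)\psi(v_L(x))\,dx\,dy\ge c\int_{D_L}L^{a-1}U^{2+a}dy .
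\]
By \eqref{eq:H}, also $\int\psi(v_L)H_L\,dx\ge c\int_{D_L}L^{1+2a}dy$. Since $L^{a-1}U^{2+a}\ge U^{1+2a}$ when $U\ge L$, we have $L^{a-1}U^{2+a}+L^{1+2a}\ge(U\vee L)^{1+2a}$. Therefore
\begin{align}\label{eq:loss}
\frac18\sum_LL^{-\kappa}\int\psi(v_L)H_L\,dx\ge c_2\int L_*^{-\kappa}(U\vee L_*)^{1+2a}dy .
\end{align}

Take $A_0=c_2/(2C_1)$. By \eqref{eq:driftPhi}, \eqref{eq:gain} and \eqref{eq:loss}, the drift of $\Phi$ is at most $CC_0-\frac{c_2}{2}\int U^{1+2a-\kappa}dx$. As $\Phi\ge0$, stopping at $T\wedge\tau_n$ gives
\[
\frac{c_2}2\,\E\int_0^{T\wedge\tau_n}\!\!\int U^{1+2a-\kappa}dx\,dt\le\Phi(0)+CC_0T .
\]
Let $n\to\infty$.
\end{proof}

To pass to the supremum norm we use bounds on the convolutions
\[
Z^\varphi(t,x)=\int_0^t\!\!\int G_{t-s}(x-y)\varphi(s,y)W(dy\,ds),\qquad
Y^\varphi(t,x)=\int_0^t\!\!\int G_{t-s}(x-y)\varphi(s,y)\,dy\,ds .
\]
For $p>6$, $T>0$ and bounded predictable $\varphi$,
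\begin{align}\label{eq:conv}
\E\sup_{[0,T]\times D}|Z^\varphi|^p\le C_{p,T}\,\E\int_0^T\!\!\int|\varphi|^pdy\,ds,\qquad
\sup_{[0,T]\times D}|Y^\varphi|^{p/4}\le C_{p,T}\int_0^T\!\!\int|\varphi|^{p/4}dy\,ds .
\end{align}
The first bound is \cite[Theorem 1.2]{Salins2025} for $T\le1$. It extends to larger $T$ by splitting $\varphi$ over unit time intervals. The second is H\"older's inequality, since $G\in L^r([0,T]\times D)$ for $r<3$; see \cite[Section 5]{SZ}.

\begin{lemma}\label{lem:cont}
Let $a>0$ and $r>3a$, and suppose that $b(u)\le C(1+u)^{1+2a}$ and $\sigma^2(u)\le C(1+u)^{2+a}$. If $\int_0^{T\wedge\tau_\infty}\!\int(1+u)^rdx\,dt<\infty$ almost surely for every $T$, then the solution is global.
\end{lemma}

\begin{proof}
Let $U=1+u$ and $p=2r/a>6$. Then $\sigma^p\le CU^pU^r$ and $b^{p/4}\le CU^{p/4}U^r$. For $\eta\in(0,1)$ and $j\ge0$ define
\[
\theta_j=T\wedge\inf\Big\{t<\tau_\infty:\int_0^t\!\!\int U^rdx\,ds\ge j\eta\Big\},\qquad
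S_j=\sup_{t\le\theta_j\wedge\tau_n}|U(t)|_{L^\infty}^p\le(n+1)^p,
\]
with $\inf\emptyset=\infty$. Splitting the time integrals at $\theta_{j-1}\wedge\tau_n$ gives
\[
\int_0^{\theta_j\wedge\tau_n}\!\!\int\sigma^pdx\,dt+\Big(\int_0^{\theta_j\wedge\tau_n}\!\!\int b^{p/4}dx\,dt\Big)^4\le Cj^4S_{j-1}+C\eta S_j .
\]
The mild equation and \eqref{eq:conv} therefore give $\E S_j\le C+Cj^4\E S_{j-1}+C\eta\E S_j$, with $C$ independent of $j$, $n$ and $\eta$. Fix $\eta$ with $C\eta\le\frac12$. By induction on $j$, each $\E S_j$ is bounded uniformly in $n$. Hence $\Prob(\tau_n\le\theta_j)\to0$ as $n\to\infty$, and $\tau_\infty>\theta_j$ almost surely. By hypothesis, almost surely $\theta_j=T$ for all large $j$.
\end{proof}

The next lemma is a form of the principle, due to Salins \cite{Salins2025,Salins2026}, that for $\gamma\le\frac32$ explosion requires the mass to become infinite. The functional $N$ gives a short proof.

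\begin{lemma}\label{lem:mass}
Suppose that $b(u)+\sigma^2(u)\le C(1+u)^3$. If $\int_0^{T\wedge\tau_\infty}\!\int b\,dx\,dt<\infty$ almost surely for every $T$, then the solution is global.
\end{lemma}

\begin{proof}
Take $U=1+u$, $\mathcal B=\int b\,dx$ and $\mathcal S=\int\sigma^2dx$. Since $I\ge0$, almost every path of the local martingale in \eqref{eq:dI} is bounded below on $[0,T\wedge\tau_\infty)$. It is a time-changed Brownian motion, so its quadratic variation $\int_0^{T\wedge\tau_\infty}\mathcal S\,dt$ is almost surely finite.

The $L^{4/3}$ norms of $b$ and $\sigma^2$ are at most $CQ^{3/4}$. Interpolation gives $|b|_{L^{12/11}}\le C\mathcal B^{2/3}Q^{1/4}$ and $|\sigma^2|_{L^{6/5}}\le C\mathcal S^{1/3}Q^{1/2}$. By \eqref{eq:dN} and \eqref{eq:PsiTheta}, the drift of $N$ is at most
\[
CN-Q+C(N\mathcal B)^{2/3}Q^{1/3}+C(N\mathcal S)^{1/3}Q^{2/3}\le-\tfrac12Q+C_2N(1+\mathcal B+\mathcal S).
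\]
Let $\Lambda(t)=C_2\int_0^t(1+\mathcal B+\mathcal S)\,ds$. It\^o's formula for $e^{-\Lambda}N$ gives $\E\int_0^{T\wedge\tau_\infty}e^{-\Lambda}Q\,dt\le2N(0)$. As $\Lambda(T\wedge\tau_\infty)<\infty$, we obtain $\int_0^{T\wedge\tau_\infty}Q\,dt<\infty$ almost surely. Apply Lemma~\ref{lem:cont} with $a=1$ and $r=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(a) Choose $a\in(0,2\gamma-2)$ with $\beta<1+2a$, and then $\kappa\in(0,\frac{1-a}2)$ with $\beta\le1+2a-\kappa$. The hypotheses of Proposition~\ref{prop:apriori} hold for large $u$, so $\int_0^{T\wedge\tau_\infty}\!\int b\,dx\,dt<\infty$ almost surely. Lemma~\ref{lem:mass} applies.

(b) Let $a=2\gamma-2$, $\kappa=\frac{1-a}{4}$ and $A_-(\gamma)=A_0(a,\kappa)$. Then $r=1+2a-\kappa>3a$, and the claim follows from Proposition~\ref{prop:apriori} and Lemma~\ref{lem:cont}.
\end{proof}

\section{Proof of Theorem \ref{thm:explosion}: the explosive case}\label{S:explosion}

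Put $a=2\gamma-2$ and, for now, assume $a<1$. Let
\[
\delta=\frac{1-a}{4-3a}\in\Big(0,\frac14\Big).
\]
Our Lyapunov function is $e^{-\epsilon V}$, where
\begin{align}\label{eq:V}
V=\log I+F(m),\qquad m=2I(64N)^{-\delta}.
\end{align}
The variable $m$ is invariant under the scaling described in the introduction, apart from the cutoff $s_0$. We call a bounded function $F\in C^2((0,\infty))$ \emph{admissible} if $F'>0$ and
\[
J(m):=mF'(m)\ \text{ is bounded},\qquad q(m):=-\frac{mF''(m)}{F'(m)}\in[0,3].
\]
Write $k=32\delta J$ and $P(z)=z^2-\frac45z-\frac16$. For $\alpha\in(0,1]$ and $w,z>0$ define
\begin{align}\label{eq:Ealpha}
\mathcal E_\alpha(w,z)=\alpha-\frac1w+J\Big(\alpha-\frac qw\Big)+k\,wz\,P(z),
\end{align}
where $J$, $q$ and $k$ are evaluated at $m=wz^{3\delta}$. We say that $\alpha$ is \emph{good for $a$} if there are an admissible $F$ and $c_0>0$ such that
\begin{align}\label{eq:good}
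\mathcal E_\alpha(w,z)\ge c_0\max\{1,w^{-1}\}\quad\text{whenever }wz\ge1 .
\end{align}
The next lemma reduces the drift estimate to \eqref{eq:good}.

\begin{lemma}\label{lem:drift}
Let $\alpha$ be good for $a$, with corresponding function $F$. Let $U=u+R$ and $B=\int U^{1+2a}dx$. Suppose that $b\le U^{1+2a}$ and $\sigma^2\le U^{2+a}$, and that $\int b\,dx\ge\alpha B$ whenever $I\ge I_0$. Then there are $\epsilon\in(0,2a]$, $c>0$ and $I_1\ge1$ such that the drift of $e^{-\epsilon V}$ is at most $-ce^{-\epsilon V}I^{2a}$ whenever $I\ge I_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: It\^o's formula.} Since $mJ'=J(1-q)$, the derivatives of $V$ as a function of $(I,N)$ are
\begin{gather*}
V_I=\frac{1+J}{I},\qquad V_N=-\frac{\delta J}{N},\qquad V_{II}=-\frac{1+Jq}{I^2},\\
V_{IN}=-\frac{\delta J(1-q)}{IN},\qquad V_{NN}=\frac{\delta J(1+\delta(1-q))}{N^2}.
\end{gather*}
Let $\xi(x)=4I\Psi(x)/N\ge0$. By Lemma~\ref{lem:ito}, the drift of $e^{-\epsilon V}$ is $-\epsilon e^{-\epsilon V}\mathcal G$, where
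\begin{align*}
\mathcal G&=\frac{1+J}{I}\int b\,dx+\frac{\delta J}{N}\Big(Q-f(s_0)-4\int\Psi b\,dx-6\int\Theta\sigma^2dx\Big)-\frac1{2I^2}\int\sigma^2\,\Xi\,dx,\\
\Xi&=1+Jq+2\delta J(1-q)\xi-\delta J\big(1+\delta(1-q)\big)\xi^2+\epsilon(1+J-\delta J\xi)^2 .
\end{align*}
Take $\epsilon$ so small that $\epsilon J\le\frac12$, and put $\zeta=1+\delta(1-q-\epsilon J)$. Then
\[
\Xi\le1+Jq+\epsilon(1+J)^2+\delta J\big[2(1-q)\xi-\zeta\xi^2\big].
\]
The bracket is at most $1$. Indeed, if $1\le q\le3$, then $\zeta>0$ and the bracket is nonpositive. If $q<1$, then $\zeta\ge(1-q)^2$, because $\zeta\ge1$ for $q\le\frac12$ and $\zeta\ge\frac78$ for $\frac12<q<1$. Thus
\begin{align}\label{eq:Xi}
\Xi\le1+J(q+\delta)+\epsilon(1+J)^2 .
\end{align}

\emph{Step 2: reduction to two variables.} Define the height $h$ by $h^{3-2a}=Q/B$. Jensen's inequality for the probability measure $B^{-1}U^{1+2a}dx$ gives
\begin{align}\label{eq:moments}
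\int U^rdx\le Bh^{r-1-2a}\quad(1+2a\le r\le4),\qquad I\ge Bh^{-2a}.
\end{align}
The second inequality says that $Q\le Ih^3$, so $N\le\frac18I^3h$ by \eqref{eq:NIQ}. Set
\[
w=\frac{2I}{h^{1-a}},\qquad z=\frac{h^{4/3-a}}{4N^{1/3}}.
\]
Then $wz=\frac12I(h/N)^{1/3}\ge1$, and $wz^{3\delta}$ equals the variable $m$ in \eqref{eq:V}.

The exponents $2+a$, $\frac65(2+a)$ and $\frac{12}{11}(1+2a)$ all lie in $[1+2a,4]$. Hence H\"older's inequality, \eqref{eq:PsiTheta} and \eqref{eq:moments} give
\begin{align*}
\frac1{2I^2}\int\sigma^2dx&\le\frac{Bh^{1-a}}{2I^2}=\frac1w\,\frac BI,\\
\frac6N\int\Theta\sigma^2dx&\le3N^{-2/3}Q^{1/6}|U^{2+a}|_{L^{6/5}}\le3N^{-2/3}Bh^{5/3-a}=24wz^2\,\frac BI,\\
\frac4N\int\Psi b\,dx&\le\tfrac{13}5N^{-1/3}Q^{1/12}|U^{1+2a}|_{L^{12/11}}\le\tfrac{13}5N^{-1/3}Bh^{1/3}=\tfrac{26}5wz\,\frac BI .
\end{align*}
Also $Q/N=32wz^3B/I$ and $f(s_0)/N\le1/s_0$. Together with \eqref{eq:Xi}, this shows that for $I\ge I_0$,
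\[
\mathcal G\ge\frac BI\Big[\alpha(1+J)-\frac{1+J(q+\delta)+\epsilon(1+J)^2}{w}+k\,wz\Big(z^2-\frac34z-\frac{13}{80}\Big)\Big]-\frac{\delta J}{s_0}.
\]
Since $wz\ge1$, we have $\delta J/w\le\frac1{32}kwz^2$. As $\frac34+\frac1{32}<\frac45$ and $\frac{13}{80}<\frac16$, we conclude that
\[
\mathcal G\ge\frac BI\Big[\mathcal E_\alpha(w,z)-\frac{\epsilon(1+J)^2}{w}\Big]-\frac{\delta J}{s_0}.
\]
Because $J$ is bounded, \eqref{eq:good} makes the bracket at least $c_0/2$ for small $\epsilon$. Finally $B/I\ge(I/2\pi)^{2a}$ by Jensen's inequality, so $\mathcal G\ge cI^{2a}$ for large $I$.
\end{proof}

It remains to choose $F$.

\begin{lemma}\label{lem:good}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every $a\in(0,1)$, some $\alpha<1$ is good for $a$.
\item Every $\alpha\in(0,1]$ is good for all $a$ sufficiently close to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=wz\ge1$. Since $0<3\delta<1$, the number $m=wz^{3\delta}$ lies between $w$ and $\rho$. For all $z$,
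\begin{align}\label{eq:P}
1+3P(z)=3\big(z-\tfrac25\big)^2+\tfrac1{50},\qquad 1-z+P(z)=\big(z-\tfrac9{10}\big)^2+\tfrac7{300},
\end{align}
and both expressions are at least $\frac1{50}$. For $z\ge1$ we have $z^{3\delta}-1\le3\delta(z-1)$, hence $J(z^{3\delta}-1)\le\frac1{10}k\rho(z-1)$. Therefore
\begin{align}\label{eq:zlarge}
k\rho P(z)-J(z^{3\delta}-1)\ge k\rho\big(z^2-\tfrac9{10}z-\tfrac1{15}\big)\ge k\rho\,z\big(z-\tfrac{29}{30}\big),\qquad z\ge1 .
\end{align}

(i) Take $F(m)=(16\delta)^{-1}\arctan m$. Then
\[
k(m)=\frac{2m}{1+m^2},\qquad q(m)=\frac{2m^2}{1+m^2}\le\min\{m,2\}.
\]
So $F$ is admissible and $q/w\le z^{3\delta}$. We show that
\begin{align}\label{eq:E1}
\mathcal E_1\ge\tfrac1{100}\max\{1,w^{-1}\}.
\end{align}
This suffices, because $\mathcal E_\alpha=\mathcal E_1-(1-\alpha)(1+J)$ and $J$ is bounded. Note that $k$ increases on $(0,1]$, decreases on $[1,\infty)$, and satisfies $1/x\le k(x)\le1$ for $x\ge1$.

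\emph{Case $z\le1$.} Here $1\le\rho\le m\le w$ and $q/w\le1$, so
\[
\mathcal E_1\ge1-\frac z\rho+\rho k(m)P(z),\qquad z\le\rho k(w)\le\rho k(m)\le\rho k(\rho)\le3-\frac2\rho .
\]
The last inequality is equivalent to $(\rho-1)(\rho^2-\rho+2)\ge0$. If $P(z)\le0$, then $\mathcal E_1\ge1-z/\rho+(3-2/\rho)P(z)$. This expression is affine in $1/\rho\in[0,1]$, and its endpoint values are the two quantities in \eqref{eq:P}. So $\mathcal E_1\ge\frac1{50}$. If $P(z)>0$, then $z>\frac45$ and
\[
\mathcal E_1\ge1-z+zP(z)\ge z\big(1-z+P(z)\big)\ge\tfrac45\cdot\tfrac1{50}.
\]

\emph{Case $z\ge1$.} Here $w\le m\le\rho$, and \eqref{eq:zlarge} gives
\[
\mathcal E_1\ge1-\frac1w+\rho k(m)\,z\big(z-\tfrac{29}{30}\big).
\]
If $w\ge1$, then $\rho k(m)\ge\rho k(\rho)\ge1$, so $\mathcal E_1\ge\frac1{30}$. If $w<1$, then $\rho k(m)\ge\min\{\rho k(w),\rho k(\rho)\}\ge k(w)$. Using $z\ge1/w$ we get
\[
w\mathcal E_1\ge w-1+\frac2{1+w^2}\Big(1-\frac{29}{30}w\Big).
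\]
For $w\ge\frac12$ this is at least $w/30\ge\frac1{60}$. For $w\le\frac12$ it is at least $\frac35(1-w)\ge\frac3{10}$. This proves \eqref{eq:E1}.

(ii) Let $M=6/\alpha$ and choose $F$ with $F'(m)=15\delta^{-1}(1+m/M)^{-3}$. Then $F$ is admissible, and
\[
k(m)=480\,m(1+m/M)^{-3},\qquad q(m)=\frac{3m}{M+m}\le\frac{\alpha m}2 .
\]
In particular $\alpha-q/w\ge\alpha(1-\frac12z^{3\delta})$.

If $z\ge1$, then $\alpha-q/w\ge1-z^{3\delta}$. Also $w\le m\le\rho$ gives $k(m)\ge60w\rho^{-3}$. By \eqref{eq:zlarge},
\[
\mathcal E_\alpha\ge\alpha-\frac1w+\frac{k\rho z^2}{30}\ge\alpha+\frac1w .
\]

If $z\le1$, then $1\le\rho\le w$ and $w^{1-3\delta}\le m\le w$. Since $P\ge-\frac13$,
\[
\mathcal E_\alpha\ge\alpha-\frac1w+k(m)\Big(\frac{\alpha}{64\delta}-\frac w3\Big).
\]
For $\delta\le\frac1{12}$ we have $wk(m)\le480M^3w^{-1/2}$. So there is $w_1$, depending only on $\alpha$, such that $\mathcal E_\alpha\ge\alpha/2$ for $w\ge w_1$. For $w\le w_1$ we have $m\in[1,w_1]$, so $k(m)$ is bounded below by a positive constant depending only on $\alpha$. Hence $\mathcal E_\alpha\ge1$ there once $\delta$ is small enough. Since $\delta\to0$ as $a\uparrow1$, the proof is complete.
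\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explosion}]
For $\gamma<\frac32$ let $A_+(\gamma)$ be the infimum of the numbers that are good for $a=2\gamma-2$, and let $A_+(\frac32)=0$. By Lemma~\ref{lem:good}, $A_+(\gamma)<1$ and $A_+(\gamma)\to0$ as $\gamma\uparrow\frac32$. Given $A>A_+(\gamma)$, choose $\alpha\in(0,A\wedge1)$, good for $a$ if $a<1$.

\emph{Step 1: large initial mass.} By comparison we may replace $b(u)$ by $b(u)\wedge u^{1+2a}$. Choose $R\ge1$ so large that $\sigma^2(u)\le(u+R)^{2+a}$ for all $u\ge0$, and let $U=u+R$. For $\alpha<\alpha'<A\wedge1$ we have $b\ge\alpha'U^{1+2a}-C$. Since $B\ge cI^{1+2a}$, it follows that $\int b\,dx\ge\alpha B$ for large $I$. So Lemma~\ref{lem:drift} applies if $a<1$.

If $a=1$, the conclusion of that lemma holds with $V=\log I$ and $\epsilon=1$. Indeed $\int\sigma^2dx\le B$, so for large $I$ the drift of $I^{-1}$ is at most $-I^{-2}B(\alpha-I^{-1})\le-cI^{-1}I^{2}$.

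In both cases $X=e^{-\epsilon V}$ satisfies $cI^{-\epsilon}\le X\le CI^{-\epsilon}$. As $\epsilon\le2a$, the drift of $X$ is at most $-c$ whenever $I\ge I_1$. Suppose that $I(0)>I_1$ and let $\theta=\inf\{t<\tau_\infty:I(t)\le I_1\}$, with $\inf\emptyset=\infty$. Then for all $t$ and $n$,
\[
\E X(t\wedge\theta\wedge\tau_n)+c\,\E(t\wedge\theta\wedge\tau_n)\le X(0)\le CI(0)^{-\epsilon}.
\]
On $\{\theta<\infty\}$ we have $X(\theta)\ge cI_1^{-\epsilon}$. Letting $t,n\to\infty$ shows that $\Prob(\theta<\infty)$ and $\E(\theta\wedge\tau_\infty)$ are both at most $CI(0)^{-\epsilon}$. Therefore
\[
\Prob(\tau_\infty>T)\le\Prob(\theta<\infty)+\Prob(\theta\wedge\tau_\infty>T)\le C(1+T^{-1})I(0)^{-\epsilon}.
\]
After enlarging $C$, this holds trivially when $I(0)\le I_1$ as well. Since $I(0)\ge|u_0|_{L^1}$, \eqref{eq:quant} follows.

\emph{Step 2: arbitrary initial data.} Suppose that $\Prob(\tau_\infty\le2T)=0$ for some $u_0$ and $T>0$. By \eqref{eq:quant} there is $M>|u_0|_{L^1}$ such that every solution with initial mass at least $M$ explodes by time $T$ with probability at least $\frac12$. The strong Markov property then forces $|u(t)|_{L^1}\le M$ for all $t\le T$, almost surely.

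Let $\Lambda>0$. Since $b$ is nonnegative and superlinear, and $\sigma$ is continuous and positive on $(0,\infty)$, there is $\lambda>0$ such that
\[
b(u)+\lambda\sigma(u)\ge\Lambda\Big(u-\frac{|u_0|_{L^1}}{4\pi}\Big)\quad\text{for all }u\ge0 .
\]
By Girsanov's theorem, $\dot W-\lambda$ is a white noise on $[0,T]\times D$ under an equivalent probability measure, with expectation $\widetilde\E$. Under this measure it is still almost surely true that $\tau_\infty>T$ and that the mass is bounded by $M$ on $[0,T]$. Stopping \eqref{eq:dI} at $\tau_n$ and letting $n\to\infty$ gives, for $t\le T$,
\[
M\ge\widetilde\E|u(t)|_{L^1}=|u_0|_{L^1}+\widetilde\E\int_0^t\!\!\int(b+\lambda\sigma)\,dx\,ds .
\]
In particular $\widetilde\E|u(s)|_{L^1}\ge|u_0|_{L^1}$ for all $s\le T$. The choice of $\lambda$ now yields $M\ge\frac12\Lambda T|u_0|_{L^1}$. This is false for large $\Lambda$. Hence $\Prob(\tau_\infty\le2T)>0$ for every $u_0$ and every $T>0$.
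\end{proof}

\end{document}
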